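# Charge-odd hard photon emission in elastic lepton-proton scattering without a model for the intermediate proton

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interference of photon emission from the lepton and from the proton must be subtracted before two-photon exchange can be extracted from a charge asymmetry. Its hard part is usually computed by keeping only the proton as an intermediate state and using on-shell vertices off the mass shell. We remove both assumptions for single-arm measurements, keeping the full dependence on the lepton mass. At any $Q^2$, we express the term linear in the inelasticity cut $v_{cut}$ through elementary functions and the elastic form factors. We show that the usual model first fails at order $v_{cut}^2$, and give the missing term in closed form through the three structure functions of unpolarized virtual Compton scattering. Adding it reduces the model error to $O(v_{cut}^3)$. For low beam energies we also obtain the leading recoil and polarizability terms of the entire radiative tail, with no expansion in the cut.

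## 1 Introduction

The difference between $l^+p$ and $l^-p$ elastic cross sections has two sources at order $\alpha^3$: two-photon exchange, and the interference of lepton and proton bremsstrahlung [1]. The soft part of the interference is universal [2]. Its hard part depends on the structure of the proton.

Afanasev and Ilyichev [3] calculated the hard part for a massive lepton, at fixed $Q^2$ and at fixed scattering angle. Their result is a double integral and rests on two assumptions: the intermediate hadron is a proton, and its vertices keep their on-shell form. The generator ESEPP [4] uses the same model.

Later work has mainly improved other parts of the radiative correction, such as the higher QED orders [5] and the loop diagrams [6]. The calculations [6,7] treat real emission in the soft approximation. Differential bremsstrahlung cross sections have been studied in chiral perturbation theory [8,9].

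The closest study of excited intermediate states is that of Gerasimov and Fadin [10], who added the $\Delta(1232)$ for ultrarelativistic electrons. Within their approximations its charge-odd effect vanishes in a single-arm measurement. To our knowledge, the error of the model of [3,4] has not been determined for this observable in a model-independent way.

Here we determine it, and obtain three results:

1. The charge-odd correction through first order in $v_{cut}$, in closed form and exact in $Q^2$ and both masses: Eqs. (13), (14) and (22).
2. The complete error of the model at order $v_{cut}^2$, which includes all excited states and off-shell effects: Eqs. (20) and (24). It does not vanish in a single-arm measurement.
3. The leading recoil and polarizability terms at low energy, for any fraction of the energy carried by the photon: Eqs. (27)–(29).

The starting point is the known theory of the fully differential reaction. We use the theorems of Low [11] and of Burnett and Kroll [12], and the low-energy analysis of virtual Compton scattering (VCS) [13–16]. The charge asymmetry of the exclusive reaction was studied in [17]. What is new here is the analytic solution of the problem with an unobserved photon and a massive lepton. Two-photon exchange does not depend on $v_{cut}$ and is not recalculated.

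Section 2 fixes the Born cross section. Section 3 gives the expansion in the inelasticity, and Section 4 treats the whole tail at low energy. Section 5 illustrates the size of the new terms. The angular integrals and traces are worked out in the appendices.

## 2 Born contribution

We consider $l^\pm(k_1)+p(p_1)\to l^\pm(k_2)+p(p_2)$ with masses $m$ and $M$ and lepton charge $z=\pm1$. As in [3], we put

$$q=k_1-k_2,\quad Q^2=-q^2,\quad S=2p_1k_1,\quad X=S-Q^2,\quad \lambda_s=s^2-4m^2M^2 .$$

We also use $\tau=Q^2/4M^2$, $K=k_1+k_2$ and $P=p_1+p_2$. In elastic kinematics, let

$$u=P/\sqrt{P^2},\qquad n=q/Q,\qquad g_\perp^{\mu\rho}=g^{\mu\rho}-u^\mu u^\rho+n^\mu n^\rho .$$

The currents are $j^\mu=\bar u(k_2)\gamma^\mu u(k_1)$ and $J^\mu=\bar U(p_2)\Gamma^\mu(p_2-p_1)U(p_1)$, where $\Gamma^\mu$ is the Dirac–Pauli vertex. Their spin-averaged tensors are

$$L^{\mu\rho}=K^\mu K^\rho-q^\mu q^\rho-Q^2g^{\mu\rho},\qquad H^{\mu\rho}=4M^2G_E^2u^\mu u^\rho-Q^2G_M^2g_\perp^{\mu\rho}. \tag{1}$$

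With $K_\perp=g_\perp K$, define

$$\kappa^2=-K_\perp^2=\frac{SX-M^2Q^2}{M^2(1+\tau)}-4m^2,\quad L_T=\kappa^2+2Q^2,\quad \varepsilon=\frac{\kappa^2+4m^2}{L_T},\quad \varepsilon_T=\frac{\kappa^2}{L_T}. \tag{2}$$

Then $L_{\mu\rho}u^\mu u^\rho=\varepsilon L_T$ and $L_{\mu\rho}g_\perp^{\mu\rho}=-L_T$. The parameter $\varepsilon$ is the massive-lepton photon polarization used in [3]. The cross section is

$$\frac{d\sigma_B}{dQ^2}=\frac{\pi\alpha^2}{\lambda_S}B,\qquad B(S,Q^2)=\frac{L_{\mu\rho}H^{\mu\rho}}{Q^4}=\frac{4M^2L_T}{Q^4}\left(\varepsilon G_E^2+\tau G_M^2\right). \tag{3}$$

## 3 Real photon contribution

Let $k$ be the photon momentum and put $W=p_1+q=p_2+k$. The inelasticity is $v=W^2-M^2$, and $t=-(p_2-p_1)^2=Q^2+2qk$. In the rest frame of $W$ the photon energy is $\omega=v/(2\sqrt{W^2})$. We write $\langle\dots\rangle$ for the average over the photon direction in this frame.

The eikonal currents are

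$$I_l=\frac{k_2}{k_2k}-\frac{k_1}{k_1k},\qquad I_h=\frac{p_2}{p_2k}-\frac{p_1}{p_1k}.$$

For photon polarization $\xi$, the amplitudes of emission from the lepton and the proton are, up to a common phase,

$$\mathcal M_l=\frac{e^3}{t}\,\xi^*_\alpha j^{\alpha\mu}J_\mu,\qquad \mathcal M_h=\frac{ze^3}{Q^2}\,\xi^*_\alpha j_\rho T^{\rho\alpha}, \tag{4}$$

$$j^{\alpha\mu}=\bar u(k_2)\left[I_l^\alpha\gamma^\mu+\frac{\gamma^\alpha\hat k\gamma^\mu}{2k_2k}+\frac{\gamma^\mu\hat k\gamma^\alpha}{2k_1k}\right]u(k_1).$$

Here $T$ is the exact VCS tensor. We split it as $T=T_B+T_N$, where

$$T_B^{\rho\alpha}=\bar U(p_2)\left[\Gamma^\alpha(-k)\frac{\hat p_2+\hat k+M}{2p_2k}\Gamma^\rho(q)-\Gamma^\rho(q)\frac{\hat p_1-\hat k+M}{2p_1k}\Gamma^\alpha(-k)\right]U(p_1). \tag{5}$$

The two assumptions of [3] amount to setting $T_N=0$.

We use only general properties of $T_N$ [13–15]. The tensor $T_B$ is gauge invariant and contains the proton poles with their exact residues. The remaining singularities are separated from $k=0$ by the pion mass. Thus $T_N$ is gauge invariant and analytic at $k=0$. It also respects parity and crossing.

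The phase space is

$$d\Gamma_3=\frac{dQ^2}{8\pi\sqrt{\lambda_S}}\,\frac{\omega^2dv}{4\pi^2v}\,\frac{d\Omega}{4\pi}.$$

The charge-odd radiative tail is therefore

$$\frac{d\sigma_{odd}}{dQ^2dv}=-z\frac{2\alpha}{\pi}\,\frac{C(v)}{v}\,\frac{d\sigma_B}{dQ^2}, \tag{6}$$

$$C(v)=\frac{\omega^2}{B}\left\langle\frac{1}{4tQ^2}\,{\rm Re}\sum_{spins}j^{\alpha\mu}J_\mu\left(j^\rho T_{\rho\alpha}\right)^*\right\rangle=C_B(v)+C_N(v). \tag{7}$$

The part $C_B$ is the quantity calculated in [3], and $C_N$ is its error. Appendix A shows that both are smooth at $v=0$, and that expanding them does not require $v\ll m^2$.

The results will be expressed through

$$\Phi_s=\frac s2L_s,\qquad \Phi_s'=\frac{d\Phi_s}{ds}=\frac{s-2m^2M^2L_s}{\lambda_s},\qquad L_s=\frac1{\sqrt{\lambda_s}}\log\frac{s+\sqrt{\lambda_s}}{s-\sqrt{\lambda_s}}, \tag{8}$$

$$h=\left(1+\frac{S}{2M^2}\right)\Phi_S'+\left(1-\frac{X}{2M^2}\right)\Phi_X',\qquad \psi=\frac{\log(\sqrt\tau+\sqrt{1+\tau})}{\sqrt{\tau(1+\tau)}}. \tag{9}$$

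### 3.1 Contribution to $d\sigma/dQ^2$: terms fixed by the form factors

Define

$$D_l^\alpha=\sum_{a=k_1,k_2}\left(\frac{a^\alpha k^\beta}{ak}-g^{\alpha\beta}\right)\frac{\partial}{\partial a^\beta},$$

and define $D_h$ in the same way with $a=p_1,p_2$. Put $I=zI_l+I_h$ and $D=zD_l+D_h$. The Burnett–Kroll theorem [12] states that

$$\overline{|\mathcal M_l+\mathcal M_h|^2}=-e^6\left(I^2+I\cdot D\right)B+O(k^0). \tag{10}$$

In (10), $B$ may be any smooth function of the four on-shell momenta that reduces to (3) in elastic kinematics.

We choose $B=B(2p_1k_1,\,2k_1k_2-2m^2)$. Its arguments are then exactly the measured $S$ and $Q^2$, so the form factors come out of the angular integral. With $I_S=p_1/(p_1k)-k_1/(k_1k)$, differentiation gives

$$D_lS=-2(p_1k)I_S,\quad D_hS=2(k_1k)I_S,\quad D_lQ^2=2(qk)I_l,\quad D_hQ^2=0 . \tag{11}$$

The part of (10) odd in $z$ now yields

$$C=\omega^2\left\langle I_lI_h+(qk)\,I_lI_h\frac{\partial\log B}{\partial Q^2}+I_S\big[(k_1k)I_l-(p_1k)I_h\big]\frac{\partial\log B}{\partial S}\right\rangle+O(v^2). \tag{12}$$

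The three averages are calculated in Appendix B. The result is $C=c_0+c_1v+O(v^2)$, with

$$\boxed{\;c_0=2(\Phi_S-\Phi_X),\qquad c_1=A+A_Q\frac{\partial\log B}{\partial Q^2}+A_S\frac{\partial\log B}{\partial S}\;} \tag{13}$$

and

$$\begin{aligned}
A&=\left(1+\frac X{2M^2}\right)\Phi_X'-\left(1+\frac S{2M^2}\right)\Phi_S',\\
A_Q&=\Phi_S-\Phi_X-\frac{Q^2}2h,\\
2A_S&=\left(1+\frac{2m^2}X\right)\Phi_X-\left(1+\frac{2m^2}S\right)\Phi_S-Q^2\left(1-\frac X{2M^2}\right)\Phi_X'\\
&\quad+(1-2\tau)\psi-1-2\tau .
\end{aligned} \tag{14}$$

The partial derivatives treat $S$ and $Q^2$ as independent variables. The coefficient $c_0=SL_S-XL_X$ reproduces the infrared logarithm of [3].

For $m\to0$ one has $\Phi_S-\Phi_X\to\log(S/X)$ and $\Phi_s'\to1/s$. All mass logarithms cancel, leaving

$$A=\frac{Q^2}{SX},\qquad A_Q=\log\frac SX-\frac{Q^2(S+X)}{2SX},\qquad 2A_S=(1-2\tau)\psi-\frac SX-\log\frac SX .$$

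### 3.2 Contribution to $d\sigma/dQ^2$: the term missed by the model

**The hadronic tensor.** Expand $T_N$ in $k$ at fixed $p_1$ and $p_2$. The condition $k_\alpha T_N^{\rho\alpha}=0$ removes the constant term. Apart from an irrelevant term proportional to $k^\alpha$, it gives

$$T_N^{\rho\alpha}=N^{\rho\alpha\beta}k_\beta+O(k^2),\qquad N^{\rho\alpha\beta}=-N^{\rho\beta\alpha}.$$

Conservation in the other index gives $n_\rho N^{\rho\alpha\beta}=0$.

Hence $C_N=O(v^2)$. At this order we may set $j^{\alpha\mu}=I_l^\alpha j^\mu$ and $t=Q^2$ in (7), and use elastic kinematics:

$$C_N=\frac{v^2}{4M^2}\,\frac{\langle L_{\mu\rho}H_N^{\mu\rho}(I_l)\rangle}{Q^4B}+O(v^3),\qquad H_N^{\mu\rho}(\xi)=\frac12{\rm Re}\sum_{spins}J^{(\mu}N^{\rho)\alpha\beta\,*}\xi_\alpha k_\beta . \tag{15}$$

Here $\xi$ is real, and parentheses denote the symmetric part.

The tensor multiplying $\xi_\alpha k_\beta$ is symmetric and orthogonal to $n$ in $\mu\rho$, and antisymmetric in $\alpha\beta$. Parity and rotations about the Breit axis allow four structures, with coefficients depending only on $Q^2$:

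$$u^\mu u^\rho u^{[\alpha}n^{\beta]},\qquad g_\perp^{\mu\rho}u^{[\alpha}n^{\beta]},\qquad u^{(\mu}g_\perp^{\rho)[\alpha}n^{\beta]},\qquad u^{(\mu}g_\perp^{\rho)[\alpha}u^{\beta]} .$$

Below the pion threshold, hermiticity and crossing give $J(p_2,p_1)^*=J(p_1,p_2)$ and $T_N(p_2,p_1,k)^*=T_N(p_1,p_2,-k)$, with the spin labels interchanged. It follows that $N(p_2,p_1)^*=-N(p_1,p_2)$. The tensor in (15) is therefore odd under $p_1\leftrightarrow p_2$, that is, under $n\to-n$. This excludes the fourth structure.

This is a covariant form of the reduction found in [13,15]; see also [18]. It does not involve the lepton, so it holds for any $m$.

Put $f^{\alpha\beta}=\xi^\alpha k^\beta-\xi^\beta k^\alpha$, $f(x,y)=f^{\alpha\beta}x_\alpha y_\beta$ and $f_\perp^\mu=g^\mu_{\perp\alpha}f^{\alpha\beta}n_\beta$. We name the three remaining coefficients by writing

$$H_N^{\mu\rho}=MQ\sqrt{1+2\tau}\left[\left(P_{LL}u^\mu u^\rho+P_{TT}g_\perp^{\mu\rho}\right)f(u,n)+P_{LT}\frac{u^\mu f_\perp^\rho+u^\rho f_\perp^\mu}{\sqrt{1+\tau}}\right]. \tag{16}$$

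Contraction with the lepton tensor gives

$$L_{\mu\rho}H_N^{\mu\rho}=MQ\sqrt{1+2\tau}\left[L_T(\varepsilon P_{LL}-P_{TT})f(u,n)+\frac{S+X}{M(1+\tau)}P_{LT}f(K_\perp,n)\right]. \tag{17}$$

**Normalization.** These coefficients are the standard VCS structure functions. To see this, go to the rest frame of $p_2$, where $|\mathbf q|=Q\sqrt{1+\tau}$ and $2\sqrt{p_{10}p_{20}}=2M\sqrt{1+2\tau}$, and take $\xi^0=0$.

In the convention of [13], the electric generalized polarizability contributes $2\sqrt{p_{10}p_{20}}\,(\alpha_E/\alpha)\,\omega\,\mathbf q\cdot\boldsymbol\xi$ to the time component of $T_N^{\rho\alpha}\xi_\alpha$. The magnetic one contributes $2\sqrt{p_{10}p_{20}}\,(\beta_M/\alpha)(\mathbf k\times\boldsymbol\xi)\times\mathbf q$ to its space components. The spin-independent part of $J^\mu$ is $2MG_Eu^\mu$, and $u^0=\sqrt{1+\tau}$. Comparison with (16) then gives

$$P_{LL}=\frac{4M}\alpha G_E\,\alpha_E(Q^2),\qquad P_{LT}=-\frac{2M}\alpha\sqrt{1+\tau}\,G_E\,\beta_M(Q^2)+\text{spin term}.$$

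This agrees with Eqs. (3) and (6) of [16]. The normalization of $P_{TT}$ is fixed by the combination $\varepsilon P_{LL}-P_{TT}$, as in Eq. (5) of [16].

**Integration over the photon.** At $v=0$ we have $2k_2p_2=S$ and $2k_1p_2=X$. For $\xi=I_l$, Eq. (A.2) gives

$$\langle f^{\alpha\beta}\rangle=2\Phi_S'\left(k_2^\alpha p_2^\beta-k_2^\beta p_2^\alpha\right)-2\Phi_X'\left(k_1^\alpha p_2^\beta-k_1^\beta p_2^\alpha\right). \tag{18}$$

Insert $k_{1,2}=(K\pm q)/2$ and $p_2=(P+q)/2$. For any $Y$ orthogonal to $n$,

$$\langle f(Y,n)\rangle=-\frac Q2\left[(\Phi_S'-\Phi_X')\,KY+(\Phi_S'+\Phi_X')\,PY\right].$$

Since $KP=S+X$ and $P^2=4M^2+Q^2$, the two cases needed in (17) are

$$\langle f(u,n)\rangle=-\frac{MQh}{\sqrt{1+\tau}},\qquad \langle f(K_\perp,n)\rangle=-\frac{Q\kappa^2}2(\Phi_X'-\Phi_S'). \tag{19}$$

Combining (3), (15), (17) and (19), we obtain $C_N=c_Nv^2+O(v^3)$, with

$$\boxed{\;c_N=-\frac\tau4\sqrt{\frac{1+2\tau}{1+\tau}}\;\frac{h\,(\varepsilon P_{LL}-P_{TT})+\varepsilon_T\dfrac{(S+X)(\Phi_X'-\Phi_S')}{2M^2\sqrt{1+\tau}}P_{LT}}{\varepsilon G_E^2+\tau G_M^2}\;} \tag{20}$$

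For $m\to0$ this becomes

$$c_N=-\frac\tau4\sqrt{\frac{1+2\tau}{1+\tau}}\,\frac{S+X}{SX}\,\frac{\varepsilon}{\varepsilon G_E^2+\tau G_M^2}\left[P_{LL}-\frac{P_{TT}}\varepsilon+\frac{2\tau P_{LT}}{\sqrt{1+\tau}}\right]. \tag{21}$$

Equation (21) contains only $P_{LL}-P_{TT}/\varepsilon$ and $P_{LT}$, the two quantities measured in unpolarized VCS experiments.

**The error does not vanish.** With $\beta=\sqrt{\lambda_s}/s$, expansion of (8) gives

$$s\Phi_s'=\sum_{r\ge1}\frac{2\beta^{2r-2}}{4r^2-1}.$$

This is positive and increases with $s$. Therefore

$$h=\Phi_S'+\Phi_X'+\frac{S\Phi_S'-X\Phi_X'}{2M^2}>0$$

throughout the physical region. The electric polarizability thus contributes whenever $\varepsilon G_E\ne0$. It is not determined by the form factors, so $c_1$ is the last coefficient that the form factors fix.

In the rest frame of $W$, the averaged field (18) is purely electric. The disappearance of the magnetic part was noticed in [10]. It explains the zero found there, because the approximate $\Delta$ amplitude of [10] couples only to the magnetic field. Equation (20) shows that this zero does not extend to the full amplitude.

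### 3.3 Contribution to $d\sigma/d\cos\theta$ and final expressions

Label the laboratory angle by its elastic $Q^2$. Let $Q_R^2$ be the momentum transfer at the same angle and inelasticity $v$. Then

$$\cos\theta=\frac{SX_R-2M^2(Q_R^2+2m^2)}{\sqrt{\lambda_S\lambda_{X_R}}},\qquad X_R=S-Q_R^2-v .$$

Differentiating at fixed $\theta$ and setting $v=0$ gives $\lambda_X\,dQ_R^2=Q^2(X-2m^2)\,dX_R$. Hence $Q_R^2=Q^2-\eta v+O(v^2)$, with $\eta$ given below.

The tail at fixed angle is (6) evaluated at $Q_R^2$, multiplied by $\partial Q_R^2/\partial Q^2$ and by the elastic Jacobian. The coefficients $c_0$ and $c_N$ are unchanged, while $c_1$ is replaced by

$$c_1^\theta=c_1-\frac1B\frac{\partial(\eta\,c_0B)}{\partial Q^2},\qquad \eta=\frac{Q^2(X-2m^2)}{SX-2m^2(Q^2+2M^2)}. \tag{22}$$

Now integrate over $v$ and add two-photon exchange, which cancels the infrared divergence [2,3]. For $\zeta=Q^2$ or $\cos\theta$, with $c_1^\zeta=c_1$ or $c_1^\theta$ respectively,

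$$\frac{d\sigma_{odd}}{d\zeta}=\left\{\delta_0-z\frac{2\alpha}\pi\left[c_0\log\frac{v_{cut}}{M^2}+c_1^\zeta v_{cut}+O(v_{cut}^2)\right]\right\}\frac{d\sigma_B}{d\zeta}. \tag{23}$$

Here $\delta_0$ is the cut-independent sum of two-photon exchange and the soft-photon constant.

Let $d\sigma_{odd}^{mod}$ be the cross section computed with $T=T_B$ and the same two-photon exchange input. Then

$$\boxed{\;\frac{d\sigma_{odd}}{d\zeta}=\frac{d\sigma_{odd}^{mod}}{d\zeta}-z\frac\alpha\pi\left[c_Nv_{cut}^2+O(v_{cut}^3)\right]\frac{d\sigma_B}{d\zeta}\;} \tag{24}$$

## 4 The whole radiative tail at low energy

A low-energy experiment may accept leptons that have lost a large part of their energy. We therefore consider a second expansion. The laboratory energies $E_{1,2}$ of the leptons, as well as $m$, $Q$ and $\omega$, are all of one order $p$, small compared with the hadronic scale $\Lambda\sim m_\pi$. Their ratios are arbitrary.

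At leading order $w=W/\sqrt{W^2}$ is the four-velocity of the target, and

$$\omega=E_1-E_2,\qquad v=2M\omega,\qquad J^\mu=2Mw^\mu,\qquad B=\frac{4M^2(4E_1^2-Q^2)}{Q^4}.$$

Terms of $T$ linear in the proton spin then drop out of (7).

The non-Born amplitude starts at second order in the photon momenta. At that order it contains only the static polarizabilities $\alpha_E$ and $\beta_M$ [14]. In the gauge $w\xi=0$, the leading spin-independent part of (5) is

$$T_B^{\rho\alpha}\xi_\alpha=-2\left(\mathbf q\cdot\boldsymbol\xi/\omega,\ \boldsymbol\xi\right).$$

This is the dipole radiation of the recoiling proton, long known in bremsstrahlung theory [19]. Together these terms give

$$T=\frac{2M}\alpha\left[\left(\alpha_E-\frac\alpha{M\omega^2}\right)T_E+\beta_M(T_E-T_F)\right], \tag{25}$$

$$T_E^{\rho\alpha}=\omega^2g^{\rho\alpha}-\omega k^\rho w^\alpha-\omega w^\rho q^\alpha+(qk)w^\rho w^\alpha,\qquad T_F^{\rho\alpha}=(qk)g^{\rho\alpha}-k^\rho q^\alpha .$$

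We keep the lepton side exact and define

$$\ell^{\alpha\rho}=\frac12\sum_{spins}j^{\alpha\mu}w_\mu\,j^{\rho*},\qquad U_{E,F}=-\left\langle\frac{\ell_{\alpha\rho}T_{E,F}^{\rho\alpha}}t\right\rangle . \tag{26}$$

Equations (6) and (7) become

$$\boxed{\;\frac{d\sigma_{odd}}{dQ^2d\omega}=-\frac{2z\alpha^2}{\mathbf k_1^2\,Q^2\,\omega}\left[\left(\frac\alpha M-\alpha_E\omega^2\right)U_E-\beta_M\omega^2(U_E-U_F)\right]\;} \tag{27}$$

Appendix C gives the two functions in closed form:

$$\begin{aligned}U_E={}&\left[2(E_1^2+E_2^2)-\frac{Q^2}2-\frac{4m^2\omega^2}{Q^2}\right]\frac{\varphi_1-\varphi_2}\omega-\frac{Q^2}4(\varphi_1'+\varphi_2')\\&-\frac\omega2(E_1\varphi_1'-E_2\varphi_2')+\frac{E_+Q^2}{\mathbf q^2}\left[1-(Q^2+2\omega^2)L_q\right],\end{aligned} \tag{28}$$

$$U_F=(4m^2-Q^2)\frac{\varphi_1-\varphi_2}\omega-2m^2\left(\frac{\varphi_1}{E_1}+\frac{\varphi_2}{E_2}\right)+\frac{E_+Q^2}{\mathbf q^2}\left(1+Q^2L_q\right). \tag{29}$$

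Here $E_+=E_1+E_2$, $\mathbf q^2=Q^2+\omega^2$, and

$$\varphi_i=\frac{E_i}{2|\mathbf k_i|}\log\frac{E_i+|\mathbf k_i|}{E_i-|\mathbf k_i|},\qquad \varphi_i'=\frac{d\varphi_i}{dE_i}=\frac{E_i^2-m^2\varphi_i}{E_i\mathbf k_i^2},\qquad L_q=\frac1{2\omega|\mathbf q|}\log\frac{|\mathbf q|+\omega}{|\mathbf q|-\omega}.$$

At fixed angle, use $|dQ^2|=2|\mathbf k_1||\mathbf k_2|\,d\cos\theta$.

The Born and non-Born parts of (27) each have corrections of relative order $p/\Lambda$. Those of the Born part are all contained in $C_B$. In an application, the $\alpha_E$ and $\beta_M$ terms should therefore be added to the full model result.

**Comparison of the two expansions.** Equation (27) comes from explicit traces and does not use (10), so it provides a check of Section 3.

At fixed $\bar E=E_+/2$, both (28) and (29) are even in $\omega$. Both equal

$$(4\bar E^2-Q^2)\,\varphi'(\bar E)+O(\omega^2).$$

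On the other side, the limit $M\to\infty$ of (13), (14) and (20), at small $Q^2$ where $P_{TT}\to0$ [16], is

$$c_0\to\frac{Q^2\varphi_1'}M,\qquad c_1v\to-\frac{\omega Q^2}{2MB}\frac{\partial(B\varphi_1')}{\partial E_1},\qquad c_Nv^2\to-\frac{\alpha_E}\alpha\,\omega^2Q^2\varphi_1' .$$

Since $\bar E=E_1-\omega/2$, all three coefficients agree with (27).

## 5 Numerical estimates

The following numbers are direct substitutions into the closed formulas.

Consider electrons at $Q^2=0.33$ GeV$^2$ and $\varepsilon=0.62$. The central values measured at MAMI [20] are $P_{LL}-P_{TT}/\varepsilon=23.7$ GeV$^{-2}$ and $P_{LT}=-5.0$ GeV$^{-2}$. Here $S\approx1.33$ GeV$^2$ and $X\approx1.00$ GeV$^2$. With dipole form factors,

$$c_0\approx0.57,\qquad c_1\approx-0.47\ {\rm GeV}^{-2},\qquad c_N\approx-2.1\ {\rm GeV}^{-4}.$$

At $v=0.2$ GeV$^2$, the term missed by the model is about 14% of the soft-photon tail, nearly as large as the linear term. With $v_{cut}=0.2$ GeV$^2$ it raises the $e^+p/e^-p$ ratio by about $4\times10^{-4}$. It is thus significant in the spectrum, but small compared with a percent-level two-photon effect.

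At low energy, (27) shows that the electric polarizability multiplies the leading model tail by

$$1-\frac{\omega^2}{\omega_E^2},\qquad \omega_E=\sqrt{\frac{\alpha}{M\alpha_E}}\approx231\ {\rm MeV},$$

for $\alpha_E=11.2\times10^{-4}$ fm$^3$ [16]. This factor is independent of the beam energy, the angle and the lepton mass. It reduces the tail by about 5% at $\omega=50$ MeV and by about 19% at $\omega=100$ MeV. The MUSE beam momenta are comparable with $m_\pi$, so for that experiment these are leading-order estimates.

## 6 Conclusion

We have calculated charge-odd hard photon emission in single-arm elastic $l^\pm p$ scattering without assumptions about intermediate states or off-shell vertices. The term linear in the cut is an elementary function of the kinematics, the form factors and their slopes, both at fixed $Q^2$ and at fixed angle.

The on-shell vertex model is correct through this order and fails at the next. Equation (20) supplies the missing term from VCS structure functions and lowers the model error from $O(v_{cut}^2)$ to $O(v_{cut}^3)$. At low energy, Eqs. (27)–(29) give the leading structure correction for the whole tail.

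These results do not cover wide cuts at GeV energies, where the full VCS amplitude is needed, or cuts on the recoil proton. The hadronic uncertainty of two-photon exchange is unaffected.

## Appendix A: Angular averages

For a timelike vector $c$ independent of the photon direction, $\omega^2\langle(ck)^{-2}\rangle=1/c^2$. Feynman parametrization then gives, for future-directed timelike $a$ and $b$,

$$\omega^2\left\langle\frac{ab}{(ak)(bk)}\right\rangle=\int_0^1\frac{(ab)\,dy}{[ya+(1-y)b]^2}=\chi\coth\chi\equiv\Phi(a,b),\qquad\cosh\chi=\frac{ab}{\sqrt{a^2b^2}}. \tag{A.1}$$

For masses $m$ and $M$ and $2ab=s$, this equals $\Phi_s$.

Let $w=W/\sqrt{W^2}$, $E=aw$ and $\varphi(E)=\Phi(a,w)$. By symmetry, $\langle k^\mu/(ak)\rangle=xa^\mu+yw^\mu$. Contracting with $a$ and with $w$ gives $xa^2+yE=1$ and $xE+y=\varphi/E$. The solution is

$$\left\langle\frac{k^\mu}{ak}\right\rangle=\left(\frac\varphi E-\varphi'\right)\frac{a^\mu}E+\varphi'w^\mu . \tag{A.2}$$

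For a lepton at $v=0$, $\varphi'w=2\Phi_s'W$ with $s=2aW$.

We next justify the expansion of (7) at fixed $S$ and $Q^2>0$. Each of $k_ik$ and $p_ik$ is $\omega$ times a positive smooth function. Also $t\to Q^2$, and $T_N$ is analytic. The integrand of (7), including the factor $\omega^2$, is therefore smooth in $v$ and in the photon direction. Expansion and averaging commute.

As $m\to0$, the only small denominators are $1-\beta_i\cos\vartheta_i$. Here $\beta_i$ is a lepton velocity and $\vartheta_i$ is the angle between that lepton and the photon. Each term contains one such denominator, to the first power, and we integrate it with the polar axis along that lepton.

The $v$-derivatives of $\beta_i$ are $O(1-\beta_i)$, so differentiation does not strengthen the singularity. The remainder coefficients thus grow at most as $\Phi_S+\Phi_X$, a single logarithm of $m$.

## Appendix B: Calculation of $c_1$

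Since $kI_l=kI_S=0$, we may replace $I_h$ in (12) by $W/(Wk)-p_1/(p_1k)$. The product $Wk=v/2$ does not depend on the photon direction. The other invariants are $2k_1W=X$, $2k_2W=S-v$ and $2k_2p_1=X-v$.

**First average.** With $\mu=M/\sqrt{M^2+v}$, Eq. (A.1) gives

$$\omega^2\langle I_lI_h\rangle=\Phi_{\mu(S-v)}-\Phi_{X-v}-\Phi_{\mu X}+\Phi_S=c_0+Av+O(v^2).$$

The other two averages are $O(v)$. Define $[\![F]\!]=\lim_{v\to0}(2\omega^2/v)\langle F\rangle$. Put $s_i=2k_iW$ and $\bar s_i=2k_ip_1$ at $v=0$, so that $(s_1,\bar s_1)=(X,S)$ and $(s_2,\bar s_2)=(S,X)$. Using $p_1W=M^2(1+2\tau)$, Eqs. (A.1) and (A.2) give

$$\left[\!\!\left[\frac1{k_ik}\right]\!\!\right]=\frac{2\Phi_{s_i}}{s_i},\qquad \left[\!\!\left[\frac1{p_1k}\right]\!\!\right]=\frac\psi{M^2},\qquad \left[\!\!\left[\frac1{Wk}\right]\!\!\right]=\frac1{M^2},$$

$$\left[\!\!\left[\frac{(k_ip_1)(Wk)}{(k_ik)(p_1k)}\right]\!\!\right]=\Phi_{\bar s_i},\qquad \left[\!\!\left[\frac{(k_iW)(p_1k)}{(k_ik)(Wk)}\right]\!\!\right]=\frac{\bar s_i}{s_i}\Phi_{s_i}-\Delta_i\Phi_{s_i}' . \tag{B.1}$$

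Here $\Delta_i=\bar s_i-(1+2\tau)s_i$, that is,

$$\Delta_1=Q^2\left(1-\frac X{2M^2}\right),\qquad \Delta_2=-Q^2\left(1+\frac S{2M^2}\right).$$

**Second average.** From $qk=Wk-p_1k$,

$$(qk)I_h=W+p_1-W\frac{p_1k}{Wk}-p_1\frac{Wk}{p_1k}.$$

By (B.1), contraction with $k_i/(k_ik)$ gives $\Phi_{s_i}-\Phi_{\bar s_i}+\Delta_i\Phi_{s_i}'$. Subtracting the case $i=1$ from $i=2$,

$$[\![(qk)I_lI_h]\!]=2(\Phi_S-\Phi_X)-Q^2h=2A_Q .$$

**Third average.** Use $k_1k=k_2k+Wk-p_1k$. With the constant coefficients taken at $v=0$,

$$\begin{aligned}I_S\big[(k_1k)I_l-(p_1k)I_h\big]={}&\frac{(k_2p_1)(Wk)}{(k_2k)(p_1k)}+\frac{(k_1W)(p_1k)}{(k_1k)(Wk)}+\frac{M^2(1-2\tau)}{p_1k}\\&-\frac{M^2(1+2\tau)}{Wk}-\frac{S+2m^2}{2k_2k}-\frac{S-2m^2}{2k_1k}.\end{aligned}$$

Applying (B.1) term by term gives $2A_S$ of Eq. (14).

## Appendix C: Calculation of $U_E$ and $U_F$

Put $a_i=k_ik$, $d=qk=a_1-a_2=(t-Q^2)/2$ and $G=4E_1E_2-Q^2$. A superscript $c$ denotes the substitution $k_1\leftrightarrow-k_2$. It sends $E_1\leftrightarrow-E_2$ and $a_1\leftrightarrow-a_2$, and leaves $q$, $d$ and $\omega$ fixed.

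**Traces.** Reversing the order of the matrices in the initial-state trace gives $\ell^{\alpha\rho}x_\alpha y_\rho=r(x,y)-r^c(x,y)$, where

$$r(x,y)=\frac{(k_2x)L^{\mu\rho}w_\mu y_\rho+R(x,y)}{a_2},\qquad R(x,y)=\frac14{\rm Tr}\left[(\hat k_2+m)\hat x\hat k\hat w(\hat k_1+m)\hat y\right].$$

Using $\hat k\hat w\hat k_1\hat k=2a_1\hat k\hat w-2\omega\hat k\hat k_1$ and $\hat w\hat k_1\hat w=2E_1\hat w-\hat k_1$, we find

$$\begin{aligned}
R^\alpha{}_\alpha&=2a_1E_2-2a_2E_1+(2m^2-Q^2)\omega,\\
R(x,k)&=2a_2\left[\omega(xk_1)-a_1(xw)\right]+(xk)(2a_1E_2-\omega Q^2),\\
R(x,w)&=(xk_2)(2E_1\omega-a_1)+a_2\left[(xk_1)-2E_1(xw)\right]+(xk)G/2 .
\end{aligned}$$

The values of $L^{\mu\rho}w_\mu y_\rho$ for $y=k_2$, $k$ and $w$ are $2m^2E_+$, $2E_2a_1+2E_1a_2-Q^2\omega$ and $G$. The five contractions needed in (26) are then

$$\begin{aligned}
r^\alpha{}_\alpha&=(4m^2E_1-Q^2\omega+2E_2d)/a_2-2\omega,\\
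r(q,k)&=t(2E_2d-Q^2\omega)/(2a_2)+(t+Q^2)E_2-2\omega a_1,\\
r(w,k)&=E_1(2E_2d-Q^2\omega)/a_2+2E_1E_+-2a_1,\\
r(q,w)&=\left[G(Q^2+d)+Q^2(2E_1\omega-d)\right]/(2a_2)-Q^2-2E_1\omega,\\
r(w,w)&=\left(GE_+/2+2E_1E_2\omega-E_2d\right)/a_2-E_+ .
\end{aligned}$$

Combining them gives

$$\ell_{\alpha\rho}T_{E,F}^{\rho\alpha}=\frac{g_{E,F}}{a_2}+\frac{g_{E,F}^c}{a_1}+2\omega(a_1+a_2)-(t\mp Q^2)E_+, \tag{C.1}$$

where the upper sign belongs to $E$, and

$$\begin{aligned}
g_E&=E_1\left[4m^2\omega^2-Q^2(E_1^2+E_2^2)+\frac{Q^4}4\right]+\frac t2\left[E_2(2E_1^2+2E_2^2-Q^2-d)+\frac{E_1Q^2}2\right],\\
g_F&=E_1Q^2\left(\frac{Q^2}2-2m^2\right)+\frac t2\left(4m^2E_1-Q^2E_2\right).
\end{aligned}$$

**Averages.** Write $t=2Vk$ with $V=q+wQ^2/(2\omega)$. This vector is timelike, and

$$\sqrt{V^2}=\frac{Q^2}{2\omega},\qquad Vk_2=E_1\sqrt{V^2},\qquad Vk_1=E_2\sqrt{V^2}.$$

In the rest frame of $V$ the two lepton energies are interchanged. Equations (A.1) and (A.2) therefore give

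$$\left\langle\frac1{ta_2}\right\rangle=\frac{\varphi_1}{\omega Q^2E_1},\qquad \left\langle\frac1{ta_1}\right\rangle=\frac{\varphi_2}{\omega Q^2E_2},\qquad \left\langle\frac1{a_i}\right\rangle=\frac{\varphi_i}{\omega E_i},$$

$$\left\langle\frac d{a_i}\right\rangle=\omega\varphi_i'+(-1)^i\frac{Q^2}{2E_i}\left(\frac{\varphi_i}{E_i}-\varphi_i'\right).$$

Direct integration gives $\langle1/t\rangle=L_q$.

Finally, $\langle k/t\rangle$ is a combination of $q$ and $w$. Its contractions with them are $(1-Q^2L_q)/2$ and $\omega L_q$. Since $Kq=0$ and $Kw=E_+$,

$$\left\langle\frac{a_1+a_2}t\right\rangle=\frac{\omega E_+(1+Q^2L_q)}{2\mathbf q^2}.$$

Dividing (C.1) by $-t$ and inserting these averages gives (28) and (29).

## References

1. A. Afanasev, P.G. Blunden, D. Hasell, B.A. Raue, Prog. Part. Nucl. Phys. **95**, 245 (2017).
2. Y.-S. Tsai, Phys. Rev. **122**, 1898 (1961); L.C. Maximon, J.A. Tjon, Phys. Rev. C **62**, 054320 (2000).
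3. A. Afanasev, A. Ilyichev, arXiv:2202.11497.
4. A.V. Gramolin et al., J. Phys. G **41**, 115001 (2014).
5. T. Engel et al., Eur. Phys. J. A **59**, 253 (2023).
6. D. Crowe, S.M. Hasan, D. Wackeroth, arXiv:2605.31123.
7. *Chiral enhancement in soft-photon bremsstrahlung and charge asymmetry in low-energy lepton-proton scattering*, arXiv:2508.08104.
8. P. Talukdar, F. Myhrer, U. Raha, arXiv:1810.04027.
9. X. Wang, K.-G. Kang, Z. Xiao, H.-Q. Zheng, arXiv:2602.12119.
10. R.E. Gerasimov, V.S. Fadin, arXiv:1604.07960.
11. F.E. Low, Phys. Rev. **110**, 974 (1958).
12. T.H. Burnett, N.M. Kroll, Phys. Rev. Lett. **20**, 86 (1968); J.S. Bell, R. Van Royen, Nuovo Cim. A **60**, 62 (1969).
13. P.A.M. Guichon, G.Q. Liu, A.W. Thomas, Nucl. Phys. A **591**, 606 (1995).
14. S. Scherer, A.Yu. Korchin, J.H. Koch, Phys. Rev. C **54**, 904 (1996).
15. D. Drechsel, G. Knöchlein, A.Yu. Korchin, A. Metz, S. Scherer, Phys. Rev. C **57**, 941 (1998).
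16. H. Fonvieille, B. Pasquini, N. Sparveris, arXiv:1910.11071.
17. B. Pasquini, M. Vanderhaeghen, arXiv:2106.05683.
18. A.I. L'vov, S. Scherer, B. Pasquini, C. Unkmeir, D. Drechsel, Phys. Rev. C **64**, 015203 (2001).
19. S.D. Drell, Phys. Rev. **87**, 753 (1952).
20. J. Roche et al., Phys. Rev. Lett. **85**, 708 (2000).
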